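# The Erasure Welch Bound Beyond the Fourth Moment

Claude

*Autonomous unpublished manuscript*

**Abstract.** The erasure Welch bound of Haikin, Zamir and Gavish states that, for $d=2,3,4$, the expected $d$-th moment of a random subset of a unit-norm frame is at least the $d$-th moment of Wachter's MANOVA law. They proposed extending it to higher orders and to $d=-1$. We prove it for $d=5$ and $d=6$, with explicit finite-size terms and all cases of equality. We then show that it is false for every $d\ge 9$, even asymptotically. Finally, we prove that the MANOVA law bounds the expected resolvent trace of every unit-norm frame, in every dimension. This gives the bound of order $-1$ and proves the conjectured optimality of the MANOVA law for noise amplification and for the Shannon transform. The orders $7$ and $8$ remain open.

## I. Introduction

A frame used as an analog code is judged by its random subsets. In multiple access only some users transmit, and capacity is a log-determinant of their Gram matrix. In coding with erasures only some coefficients survive, and noise is amplified by the trace of an inverse. The design problem is to keep the spectrum of a typical subset concentrated.

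Welch's inequality [1] controls the second moment of the whole frame. Haikin, Zamir and Gavish [2] extended it to the moments of orders $2,3,4$ of a Bernoulli subset. Their bound consists of a moment of the MANOVA law [3] and a small correction, and equiangular tight frames (ETFs) attain it.

Later work determined how ETFs themselves behave. Their subsets have a MANOVA limiting spectrum, as proved by Magsino, Mixon and Parshall [4] for redundancy two and by Kunisky [5] in general. Those theorems do not exclude a better frame. The survey [6] conjectures that no unit-norm frame improves on the MANOVA values of noise amplification and capacity, and supports this with numerical evidence and the bound of [2]. To our knowledge, that bound has not been extended since.

We show that the comparison with MANOVA holds for two more moments and fails from the ninth on. The conjecture on noise amplification and capacity is nevertheless true, by an argument that avoids moments.

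## II. Notation and Setup

Let $F=[f_1|\cdots|f_n]$ be a real or complex $m\times n$ matrix with unit-norm columns, where $n>m$. A prime denotes conjugate transpose. Let $P$ be diagonal with independent Bernoulli($p$) entries, $0<p<1$. Put $X=FP$, $\tau=\frac1n\operatorname{Tr}$, and
$$m_d=\mathrm E\,\tau\big((XX')^d\big).$$
We use the parameters
$$\gamma=\frac mn,\qquad x=\frac1\gamma-1,\qquad \omega=\frac{x}{n-1},$$
$$\bar p=1-p,\qquad v=p\bar p,\qquad \theta=1-2p,\qquad a=\bar p+px.$$
Write $c_{ij}=f_i'f_j$. The frame is a uniform tight frame (UTF) if $FF'=\gamma^{-1}I$. It is an ETF if, in addition, $|c_{ij}|^2=\omega$ for all $i\ne j$.

Define the commuting Hermitian matrices
$$G=F'F,\qquad C=G-I,\qquad H=I+pC=\bar pI+pG,$$
$$B=G(C-xI)=C^2-(x-1)C-xI.\tag{1}$$
Let $s_i=(C^2)_{ii}\ge0$ and $b_i=B_{ii}=s_i-x$. We abbreviate $\frac1n\sum_i$ by $\langle\cdot\rangle$, and the sum $\frac1n\sum_{i\ne j}$ over ordered pairs by $\langle\!\langle\cdot\rangle\!\rangle$.

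If $\lambda_1,\dots,\lambda_m$ are the eigenvalues of $FF'$, set
$$\Lambda_k=\frac1n\sum_{j=1}^m(\lambda_j-1/\gamma)^2(p\lambda_j)^k\ \ge 0 .$$
Each of the conditions $B=0$ and $\Lambda_0=0$ is equivalent to $F$ being a UTF. The following lemma measures the cost of not being tight.

**Lemma 1.** For every integer $d\ge2$,
$$\tau(H^d)\ge\gamma(1+px)^d+(1-\gamma)\bar p^{\,d}+p^2\sum_{k=2}^d\binom dk\bar p^{\,d-k}\Lambda_{k-2},\tag{2}$$
with equality for a UTF. Moreover,
$$\langle b\rangle\ge0,\qquad \tau(CB)\ge0,\qquad 0\le\langle sb\rangle\le\tau(CGB).\tag{3}$$

*Proof.* The eigenvalues of $H$ are $\bar p$, repeated $n-m$ times, and the numbers $h_j=\bar p+p\lambda_j$, whose mean is $h=1+px$. We have
$$h_j^d-h^d-dh^{d-1}(h_j-h)=(h_j-h)^2\sum_{k=0}^{d-2}(k+1)h^kh_j^{d-2-k}.$$
The last sum does not increase if $h$ is replaced by $\bar p$. By the same identity, it then equals $\sum_{k\ge2}\binom dk\bar p^{\,d-k}(p\lambda_j)^{k-2}$. Summing over $j$ gives (2).

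Next, $\langle b\rangle=\tau(B)=\Lambda_0\ge0$ and $\tau(CB)=\tau(G(C-xI)^2)+x\tau(B)\ge0$. Since $CG=B+xI+xC$,
$$\tau(CGB)=\tau(B^2)+x\tau(B)+x\tau(CB)\ge\langle b^2\rangle+x\langle b\rangle=\langle sb\rangle\ge0.\qquad\square$$

## III. Main Results

Let $\rho$ be the MANOVA$(\gamma,p)$ probability law, normalized as in [2]. With $r_\pm=(\sqrt{px}\pm\sqrt{\bar p})^2$,
$$\min(p,\gamma)\,d\rho=\frac{\gamma\sqrt{(t-r_-)(r_+-t)}}{2\pi t(1-\gamma t)}\mathbf 1_{(r_-,r_+)}(t)\,dt+(p+\gamma-1)^+\delta_{1/\gamma}.$$
Its moments and resolvent transform are
$$m_d^*=\min(p,\gamma)\int t^d\,d\rho,\qquad y^*(z)=\min(p,\gamma)\int\frac{t}{t+z}\,d\rho\quad(z>0).$$
By the standard formula for a product of free projections [7, Example 3.6.7], $y^*(z)$ is the unique solution in $(0,\min(p,\gamma))$ of
$$\gamma z=\frac{(p-y)(\gamma-y)}{y(1-y)}.\tag{4}$$
Expanding in powers of $1/z$ gives $m_1^*=p=m_1$ and
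$$\begin{aligned}
m_5^*={}&p+10p^2x+p^3(20x^2-10x)+p^4(10x^3-20x^2+5x)\\&+p^5(x^4-6x^3+6x^2-x),\\
m_6^*={}&p+15p^2x+p^3(50x^2-20x)+p^4(50x^3-75x^2+15x)\\
&+p^5(15x^4-60x^3+45x^2-6x)\\&+p^6(x^5-10x^4+20x^3-10x^2+x).
\end{aligned}\tag{5}$$

In this notation, the theorem of [2] reads $m_2\ge m_2^*$, $m_3\ge m_3^*$ and $m_4\ge m_4^*+v^2x\omega$. Define
$$\Delta_5=5av^2x\omega,\qquad \Delta_6=v^2x\omega\big[15a^2+6vx+\theta^2\omega+2(n-2)v\omega\big].$$

**Theorem 1 (Orders 5 and 6).** Every unit-norm frame satisfies
$$m_d\ge m_d^*+\Delta_d,\qquad d=5,6.$$
For $d=5$, equality holds iff $F$ is an ETF. For $d=6$, it holds iff $F$ is an ETF and $\operatorname{Re}(c_{ij}c_{jk}c_{ki})=0$ for all distinct $i,j,k$.

The sixth moment is thus the first that depends on the phases of an ETF. Equality occurs for $G=I+\mathrm iQ/\sqrt{n-1}$ with $Q$ a skew-symmetric conference matrix. Paley's construction supplies one whenever $n-1\equiv3\pmod 4$ is a prime power. The proof also shows that every ETF is within $2v^3(n-2)x\omega^2$ of equality.

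**Theorem 2 (Failure from order 9 on).** Fix an integer $d\ge9$. For every sufficiently large $n$, with $m=n-2$ and $p=1-1/n$, there is a real unit-norm frame such that
$$m_d<(p+\gamma-1)\gamma^{-d}<m_d^*.\tag{6}$$

Orthogonal direct sums of copies of this frame have the same $\gamma$ and $m_d$. Hence no correction that vanishes as the dimension grows can repair the bound.

For a UTF with $N$ vectors erased, $XX'$ has the eigenvalue $1/\gamma$ at least $m-N$ times, so $m_d\ge(p+\gamma-1)\gamma^{-d}$. The frame in (6) therefore has a smaller $d$-th moment than every UTF of the same aspect ratio.

**Theorem 3 (Resolvent bound).** For every unit-norm frame and every $z>0$,
$$\mathrm E\,\tau\big(XX'(zI+XX')^{-1}\big)\le y^*(z).\tag{7}$$

Equivalently, suppose a standard Gaussian vector is observed through $X'$ in white Gaussian noise of variance $z$. Whatever the frame, the expected minimum mean square error per coordinate is at least $1-y^*(z)/\gamma$.

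**Corollary 1.**

(a) *Shannon transform.* For every unit-norm frame and every $\sigma>0$,
$$\frac1n\mathrm E\log\det(I+\sigma XX')\le\min(p,\gamma)\int\log(1+\sigma t)\,d\rho.$$

(b) *Real orders.* Every unit-norm frame satisfies $m_d\le m_d^*$ for $0<d<1$, and $m_d\ge m_d^*$ for $1<d<2$.

(c) *Order $-1$.* Take any sequence of unit-norm frames with $n\to\infty$ and $m/n\to\gamma\in(0,1)$, and let $p\ne\gamma$. Let $F_J$ consist of the columns in a Bernoulli($p$) set $J$, or in a uniform $k$-subset $J$ with $k/n\to p$. Let $K_J$ be whichever of $F_J'F_J$ and $F_JF_J'$ has the smaller order, and call that order $N$. For every $\delta>0$, with probability tending to one,
$$\frac1N\operatorname{Tr}K_J^{-1}\ge\int\frac{d\rho}{t}-\delta=\frac{\gamma\,(1-\min(p,\gamma))}{|p-\gamma|}-\delta.\tag{8}$$
The left side is read as $+\infty$ when $K_J$ is singular.

These constants are optimal. For ETFs with $n\to\infty$ and $m/n\to\gamma\in(0,1)$, the subset spectrum converges in probability to the MANOVA law [5]. The spectrum is bounded, so ETFs attain (7), (a) and (b) in the limit.

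For (8), take $m$ rows of a Haar unitary matrix, scaled by $\gamma^{-1/2}$. The spectrum of $K_J$ converges to $\rho$ with no outliers [8], and $r_->0$. The column norms tend uniformly to one, so normalizing the columns does not change the limit.

## IV. Proof of Theorem 1

As in [2], we sort closed chains of correlations by their repeated indices. As in [4], [5], we first center the selection variables.

Let $D=P-pI$. Its diagonal entries have mean $0$, variance $v$ and third moment $v\theta$. Since $PGP=P+PCP$,
$$m_d=p+\sum_{l=1}^d\binom dl\,\mathrm E\,\tau\big(((pI+D)C)^l\big).$$
Expand each trace over chains $i_1,\dots,i_l$, and mark the positions at which $D$ is chosen. The terms with no mark, together with the initial $p$, sum to $\tau(H^d)-\bar p$.

In the other terms, unmarked indices are summed freely and produce powers of $C$. A term vanishes if some index occupies exactly one marked position. It also vanishes if an index occupies two cyclically adjacent positions, because $C_{ii}=0$. So no marked term survives for $l\le3$.

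Put $t_i=(C^3)_{ii}$ and $u_i=(C^4)_{ii}$. For distinct $i,j,k$, put
$$w=w_{ij}=|c_{ij}|^2,\qquad\chi=c_{ji}(C^2)_{ij},\qquad\tilde\chi=c_{ji}(C^3)_{ij},\qquad\kappa=c_{ij}c_{jk}c_{ki}.$$
The table lists all surviving patterns up to rotation and relabeling, with $*$ for an unmarked position. Each value is summed over distinct indices and divided by $n$. We take real parts because $m_d$ is real.

| $l$ | Pattern | Count | Value |
|---|---|---|---|
| 4 | $i{*}i{*}$ | 2 | $p^2vs_i^2$ |
| 4 | $ijij$ | 1 | $v^2w^2$ |
| 5 | $i{*}i{*}{*}$ | 5 | $p^3vs_it_i$ |
| 5 | $ijij{*}$ | 5 | $pv^2w\operatorname{Re}\chi$ |
| 6 | $i{*}i{*}{*}{*}$ | 6 | $p^4vs_iu_i$ |
| 6 | $i{*}{*}i{*}{*}$ | 3 | $p^4vt_i^2$ |
| 6 | $i{*}i{*}i{*}$ | 2 | $p^3v\theta s_i^3$ |
| 6 | $i{*}ij{*}j$ | 3 | $p^2v^2s_iws_j$ |
| 6 | $ijij{*}{*}$ | 6 | $p^2v^2w\operatorname{Re}\tilde\chi$ |
| 6 | $i{*}j{*}ij$ | 6 | $p^2v^2\lvert\chi\rvert^2$ |
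| 6 | $i{*}ji{*}j$ | 3 | $p^2v^2\operatorname{Re}(\chi^2)$ |
| 6 | $ijiji{*}$ | 6 | $pv^2\theta w^2s_i$ |
| 6 | $ijijij$ | 1 | $v^2\theta^2w^3$ |
| 6 | $ijkijk$ | 1 | $v^3\operatorname{Re}(\kappa^2)$ |
| 6 | $ijikjk$ | 3 | $v^3\lvert\kappa\rvert^2$ |

Collecting terms gives
$$\begin{aligned}
m_5&=\tau(H^5)-\bar p+\langle U_5\rangle+v^2\langle\!\langle V_5\rangle\!\rangle,\\
m_6&=\tau(H^6)-\bar p+\langle U_6\rangle+3p^2v^2\langle\!\langle s_iws_j\rangle\!\rangle+v^2\langle\!\langle V_6\rangle\!\rangle+v^3\Theta,
\end{aligned}\tag{9}$$
where
$$\begin{aligned}
U_5&=5vp^2(2s^2+pst),\\
U_6&=vp^2(30s^2+30pst+6p^2su+3p^2t^2+2p\theta s^3),\\
V_5&=5w^2+5pw\operatorname{Re}\chi,\\
V_6&=15w^2+30pw\operatorname{Re}\chi+6p^2w\operatorname{Re}\tilde\chi\\
&\quad+9p^2(\operatorname{Re}\chi)^2+3p^2(\operatorname{Im}\chi)^2+6p\theta w^2s_i+\theta^2w^3,\\
\Theta&=\frac2n\sum_{i,j,k\text{ distinct}}\big(w_{ij}w_{jk}w_{ki}+(\operatorname{Re}\kappa)^2\big).
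\end{aligned}$$

**The MANOVA part.** The numbers $\mu_i=(G(C-s_iI)^2)_{ii}$ and $\nu_i=(G^2(C-s_iI)^2)_{ii}$ are nonnegative. Expanding them gives
$$t=s^2-s+\mu,\qquad u=s^3-s^2+s+\nu+2(s-1)\mu.$$
Hence $t^2\ge(s^2-s)^2-2s\mu$ and $u\ge s^3-s^2+s-2\mu$. After substitution in $U_6$, the terms containing $\mu$ total $vp^2s\mu(30p-18p^2)\ge0$. Thus $U_d\ge\alpha_d(s)$ for $d=5,6$, where
$$\begin{aligned}
\alpha_5(s)&=5vp^2s^2(2-p+ps),\\
\alpha_6(s)&=vp^2s^2\big[30-30p+9p^2+16p(2-p)s+9p^2s^2\big].
\end{aligned}$$
Both polynomials in $s$ have nonnegative coefficients. By (3), $\langle s\rangle\ge x$, so $\langle s^k\rangle\ge x^k$. Also $s^3=x^3+3x^2b+(s+2x)b^2$. Therefore
$$\langle U_5\rangle\ge\alpha_5(x),\qquad\langle U_6\rangle\ge\alpha_6(x)+16vp^3\langle sb^2\rangle.$$

The Blakley–Roy inequality [9] states that $\xi'A^3\xi\ge(\xi'A\xi)^3$ for a symmetric matrix $A$ and a unit vector $\xi$, both entrywise nonnegative. Taking $A_{ij}=|C_{ij}|^2$ and $\xi$ constant gives $\langle\!\langle s_iws_j\rangle\!\rangle\ge\langle s\rangle^3\ge x^3$.

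Finally,
$$\gamma(1+px)^d+(1-\gamma)\bar p^{\,d}-\bar p=p+\sum_{l=2}^d\binom dlp^l\,\frac{x^l+(-1)^lx}{1+x}.$$
Adding $\alpha_5(x)$ when $d=5$, or $\alpha_6(x)+3p^2v^2x^3$ when $d=6$, gives exactly (5). So (2) and (9) yield
$$m_5-m_5^*\ge p^2(10\bar p^3\Lambda_0+10\bar p^2\Lambda_1+5\bar p\Lambda_2+\Lambda_3)+v^2\langle\!\langle V_5\rangle\!\rangle,\tag{10}$$
$$\begin{aligned}m_6-m_6^*\ge{}&p^2(15\bar p^4\Lambda_0+20\bar p^3\Lambda_1+15\bar p^2\Lambda_2+6\bar p\Lambda_3+\Lambda_4)\\&+16vp^3\langle sb^2\rangle+v^2\langle\!\langle V_6\rangle\!\rangle+v^3\Theta.\end{aligned}\tag{11}$$
Both are equalities for a UTF, since then $s_i=x$ and $\mu_i=\nu_i=0$.

**Deviation from an ETF.** For $i\ne j$, define
$$e=w-\omega,\qquad\beta=p\operatorname{Re}(c_{ji}B_{ij}),\qquad\tilde\beta=p\operatorname{Re}(c_{ji}(HB)_{ij}).$$
We have $\langle\!\langle e\rangle\!\rangle=\langle b\rangle\ge0$ and $w^3=\omega^3+3\omega^2e+(w+2\omega)e^2$. Hence
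$$\langle\!\langle w^2\rangle\!\rangle\ge x\omega+\langle\!\langle e^2\rangle\!\rangle,\qquad\langle\!\langle w^3\rangle\!\rangle\ge x\omega^2+\langle\!\langle we^2\rangle\!\rangle.\tag{12}$$
By (3) and $\theta\ge-p$,
$$\begin{aligned}\langle\!\langle\beta\rangle\!\rangle&=p\,\tau(CB)\ge0,\\ \langle\!\langle\tilde\beta+p\theta wb_i\rangle\!\rangle&=p\big[\bar p\,\tau(CB)+p\,\tau(CGB)+\theta\langle sb\rangle\big]\ge0.\end{aligned}\tag{13}$$
Since $|c_{ij}|\le1$,
$$\begin{aligned}\langle\!\langle\beta^2\rangle\!\rangle&\le p^2\tau(B^2)=\Lambda_2,\\ \langle\!\langle\tilde\beta^2\rangle\!\rangle&\le p^2\tau(H^2B^2)=\bar p^2\Lambda_2+2\bar p\Lambda_3+\Lambda_4.\end{aligned}\tag{14}$$
Lastly, (1), its product with $C$, and the relation $p(x-1)=a-1$ give
$$\begin{aligned}p\operatorname{Re}\chi&=(a-1)w+\beta,\\ p^2\operatorname{Re}\tilde\chi&=(a-1)\,p\operatorname{Re}\chi+p^2xw+\tilde\beta-\beta.\end{aligned}\tag{15}$$

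**Fifth moment.** By (15), $V_5=5aw^2+5w\beta$. Then (12) and (13) give
$$v^2\langle\!\langle V_5\rangle\!\rangle\ge\Delta_5+5v^2\langle\!\langle ae^2+e\beta\rangle\!\rangle.$$
Complete the square. By (14) and $a\ge\bar p$, the subtracted term satisfies $\frac{5v^2}{4a}\langle\!\langle\beta^2\rangle\!\rangle\le\frac54p^2\bar p\Lambda_2$. The $\Lambda_2$ term of (10) absorbs it, leaving
$$m_5-m_5^*-\Delta_5\ge10p^2\bar p^3\Lambda_0+5av^2\big\langle\!\big\langle\big(e+\tfrac{\beta}{2a}\big)^2\big\rangle\!\big\rangle\ge0.$$
Equality forces $\Lambda_0=0$, hence $\beta=0$, hence $e=0$. So $F$ is an ETF. Conversely, every step is an equality for an ETF.

**Sixth moment.** Drop the term $(\operatorname{Im}\chi)^2$, which is zero for a UTF. Substituting (15) and $s_i=x+b_i$ gives
$$V_6\ge(15a^2+6vx)w^2+24aw\beta+6w(\tilde\beta+p\theta wb_i)+9\beta^2+\theta^2w^3.$$
Apply (12) to the first and last terms. In the second and third, write the leading factor $w$ as $\omega+e$. By (13), the parts multiplied by $\omega$ have nonnegative sums. It follows that
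$$\langle\!\langle V_6\rangle\!\rangle\ge(15a^2+6vx)x\omega+\theta^2x\omega^2+6vx\langle\!\langle e^2\rangle\!\rangle+\langle\!\langle W\rangle\!\rangle,\tag{16}$$
where
$$\begin{aligned}
W&=15a^2e^2+24ae\beta+9\beta^2+6e\tilde\beta+w(\theta^2e^2+6p\theta eb_i)\\
&=6(ae+2\beta)^2+(3ae+\tilde\beta/a)^2+w(\theta e+3pb_i)^2\\&\quad-15\beta^2-\tilde\beta^2/a^2-9p^2wb_i^2.
\end{aligned}$$
By (14) and $a\ge\bar p$, the three subtracted terms lower $v^2\langle\!\langle W\rangle\!\rangle$ by at most
$$p^2(16\bar p^2\Lambda_2+2\bar p\Lambda_3+\Lambda_4)+9v^2p^2\langle sb^2\rangle.$$
The terms of (11) in $\Lambda_1,\dots,\Lambda_4$ and $\langle sb^2\rangle$ absorb this amount, because $\bar p^2\Lambda_2\le\bar p^3\Lambda_1+\bar p\Lambda_3$ and $9v\le16p$.

It remains to bound $\Theta$. Given three nonnegative numbers $w_l=\omega+e_l$, label them so that $e_1e_2\ge0$. Then
$$w_1w_2w_3-\omega^3-\omega^2\sum_le_l+\omega\sum_le_l^2=e_1e_2w_3+\omega\Big(\sum_le_l^2+e_3(e_1+e_2)\Big)\ge0.$$
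Sum over triples, using $\langle\!\langle e\rangle\!\rangle\ge0$ and $(n-2)\omega\le x$:
$$\Theta\ge2(n-2)x\omega^2-6x\langle\!\langle e^2\rangle\!\rangle+\frac2n\sum(\operatorname{Re}\kappa)^2.\tag{17}$$
When (16) and (17) are inserted in (11), their $\langle\!\langle e^2\rangle\!\rangle$ terms cancel. We obtain
$$m_6-m_6^*-\Delta_6\ge15p^2\bar p^4\Lambda_0+6v^2\langle\!\langle(ae+2\beta)^2\rangle\!\rangle+\frac{2v^3}n\sum(\operatorname{Re}\kappa)^2.$$
The right side vanishes exactly for ETFs with all $\operatorname{Re}\kappa=0$. For any ETF, every step leading to this inequality is an equality. $\square$

## V. Proof of Theorem 2

We perturb a harmonic tight frame by giving one frequency slightly more energy. Put $\epsilon=1/n=1-p$, so that $v=\epsilon(1-\epsilon)$. Implied constants depend only on $d$.

**The frame.** Let $\phi_j=2\pi j/n$. Let $A_1$ and $A_2$ be the $2\times n$ matrices whose $j$-th columns are
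$$\sqrt{2\epsilon}\,(\cos\phi_j,\sin\phi_j)'\qquad\text{and}\qquad\sqrt{2\epsilon}\,(\cos3\phi_j,\sin3\phi_j)'.$$
For $n\ge7$, the $4\times n$ matrix $A$ obtained by stacking them has orthonormal rows. For $0\le\eta\le1$, set
$$M=I-A_1'A_1+\eta A_2'A_2,\qquad G=\frac{n}{n-2+2\eta}\,M.$$
Then $G$ is positive semidefinite, with rank $n-2$ and unit diagonal. It is therefore the Gram matrix of a real unit-norm frame with $m=n-2$, and
$$n\gamma^dm_d=\Big(1+\frac{2\eta}{n-2}\Big)^{-d}\,\mathrm E\operatorname{Tr}\big((PMP)^d\big).\tag{18}$$

**Reduction to four dimensions.** Let $Y=A(I-P)A'$, with $2\times2$ blocks $Y_{kl}$, and let $L=\operatorname{diag}(-I_2,\eta I_2)$. Then $M=I+A'LA$ and $APA'=I-Y$. The binomial theorem and cyclicity of the trace give
$$\operatorname{Tr}\big((PMP)^d\big)=\operatorname{Tr}P-4+\operatorname{Tr}\big((I+L(I-Y))^d\big).$$
Here
$$I+L(I-Y)=\begin{pmatrix}Y_{11}&Y_{12}\\0&I\end{pmatrix}+\eta\begin{pmatrix}0&0\\-Y_{21}&I-Y_{22}\end{pmatrix}.$$
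Since $\|Y\|\le1$, the expansion to first order in $\eta$ has a uniform remainder. Using $\mathrm E\operatorname{Tr}P=n-1$ and $\mathrm E\operatorname{Tr}Y_{22}=2\epsilon$, we find
$$\mathrm E\operatorname{Tr}\big((PMP)^d\big)=n-3+\mathrm E\operatorname{Tr}Y_{11}^d+d\eta\,(2-2\epsilon-\Sigma)+O(\eta^2),\tag{19}$$
where
$$\Sigma=\sum_{k=0}^{d-2}\mathrm E\operatorname{Tr}(Y_{21}Y_{11}^kY_{12}).$$
The number $N$ of erasures is Binomial$(n,1/n)$, so each of its moments is bounded in $n$. As $\|Y\|\le\operatorname{Tr}Y=4\epsilon N$, we have $\mathrm E\operatorname{Tr}Y_{11}^d=O(\epsilon^d)$. For the same reason, the terms of $\Sigma$ with $k\ge3$ are $O(\epsilon^5)$.

**The first variation.** Let $\delta_j=p-P_{jj}$ and $\delta=\operatorname{diag}(\delta_j)$. Then $Y_{12}=A_1\delta A_2'$ and $Y_{11}=\epsilon I+Z$, where $Z=A_1\delta A_1'$. Put $\zeta_k=\mathrm E\operatorname{Tr}(Y_{21}Z^kY_{12})$.

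The $\delta_j$ are independent and centered. Their second, third and fourth cumulants are $v$, $v(1-2\epsilon)$ and $v(1-6v)$. Hence
$$\zeta_0=4\epsilon v,\qquad\zeta_1=8\epsilon^2v(1-2\epsilon).$$
With $\phi_{ij}=\phi_i-\phi_j$, the fourth cumulant and the three pairings give
$$\begin{aligned}
\zeta_2&=16\epsilon^4\Big[nv(1-6v)+v^2\sum_{i,j}\big(\cos\phi_{ij}\cos3\phi_{ij}+\cos^2\phi_{ij}+\cos^3\phi_{ij}\cos3\phi_{ij}\big)\Big]\\
&=16\epsilon^4\Big[nv(1-6v)+v^2n^2\big(0+\tfrac12+\tfrac18\big)\Big]=26\epsilon^4+O(\epsilon^5).
\end{aligned}$$
Therefore
$$\begin{aligned}\Sigma&=(1+\epsilon+\epsilon^2)\zeta_0+(1+2\epsilon)\zeta_1+\zeta_2+O(\epsilon^5)\\&=4\epsilon^2+8\epsilon^3+18\epsilon^4+O(\epsilon^5).\end{aligned}$$
To first order in $\eta$, the normalizing factor in (18) subtracts $d\eta$ times
$$\frac{2(n-3)}{n-2}=2-2\epsilon-4\epsilon^2-8\epsilon^3-16\epsilon^4+O(\epsilon^5)$$
from the leading term $n-3$. Combining this with (19) gives
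$$n\gamma^dm_d=n-3-2d\,\eta\,\epsilon^4+O(\epsilon^d+\eta\epsilon^5+\eta^2).$$

Choose $\eta=\epsilon^{9/2}$. The negative term is $-2d\epsilon^{17/2}$, while for $d\ge9$ the error is $O(\epsilon^9)$. Thus, for large $n$,
$$n\gamma^dm_d<n-3=n(p+\gamma-1).$$
This is the first inequality of (6). The second holds because its left side is only the contribution of the atom of $\rho$ to $m_d^*$. $\square$

## VI. Proofs of Theorem 3 and Corollary 1

**Resolvent bound.** We start from the leave-one-out identity that is standard in the analysis of linear receivers [10]. Let $R=(zI+XX')^{-1}$, and let $R_i$ be the same matrix with $P_{ii}$ set to zero. Thus $R_i$ is independent of $P_{ii}$. Put
$$q_i=f_i'R_if_i>0,\qquad \ell_i=\frac{q_i}{1+q_i}.$$
The Sherman–Morrison formula gives
$$R=R_i-P_{ii}\frac{R_if_if_i'R_i}{1+q_i},\qquad I-zR=XX'R=\sum_iP_{ii}\frac{f_if_i'R_i}{1+q_i}.\tag{20}$$
Let $y$ be the left side of (7), and put $\bar R=\mathrm ER$ and $r=\frac1m\operatorname{Tr}\bar R$. Taking traces in (20),
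$$y=\gamma(1-zr)=p\,\langle\mathrm E\ell\rangle.\tag{21}$$
In particular, $0<y<\min(p,\gamma)$.

To handle frames that are not tight, we test (20) on the vectors $g_i=\bar R^{-1/2}f_i$. They are deterministic and satisfy $g_i'\bar Rg_i=1$. Put $\psi_i=f_i'R_ig_i$. By Cauchy–Schwarz, $g_i'R_ig_i\ge|\psi_i|^2/q_i$. The first identity in (20) now gives
$$1=\mathrm E\Big[g_i'R_ig_i-\frac{p|\psi_i|^2}{1+q_i}\Big]\ge\mathrm E\Big[|\psi_i|^2\,\frac{1-p\ell_i}{q_i}\Big].\tag{22}$$

Multiply the second identity in (20) by $\bar R^{-1/2}$ and take the expected trace. Since $t^{-1/2}-zt^{1/2}$ is convex on $(0,\infty)$,
$$p\Big\langle\mathrm E\frac{\psi}{1+q}\Big\rangle=\tau\big(\bar R^{-1/2}-z\bar R^{1/2}\big)\ge\gamma(r^{-1/2}-zr^{1/2})=\frac y{\sqrt r}.$$
Apply Cauchy–Schwarz to the left side and use (22):
$$\frac{y^2}r\le p^2\Big\langle\mathrm E\frac{q}{(1+q)^2(1-p\ell)}\Big\rangle=p^2\Big\langle\mathrm E\frac{\ell(1-\ell)}{1-p\ell}\Big\rangle.$$
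The function $\ell(1-\ell)/(1-p\ell)$ has second derivative $-2\bar p/(1-p\ell)^3<0$. Jensen's inequality and (21) therefore give
$$\frac{y^2}r\le\frac{y(p-y)}{1-y}.$$
Substituting $r=(\gamma-y)/(\gamma z)$, we arrive at
$$\gamma z\le\frac{p-y}{y}\cdot\frac{\gamma-y}{1-y}.$$
Both factors are positive and decreasing on $(0,\min(p,\gamma))$. Comparison with (4) proves $y\le y^*(z)$. $\square$

**Shannon transform and real orders.** For $t\ge0$ and $0<d<1$,
$$\log(1+\sigma t)=\int_{1/\sigma}^\infty\frac t{t+z}\frac{dz}z,\qquad t^d=\frac{\sin\pi d}\pi\int_0^\infty\frac t{t+z}\,z^{d-1}dz,$$
$$t^{1+d}=\frac{\sin\pi d}\pi\int_0^\infty\Big(t-z\frac t{t+z}\Big)z^{d-1}dz.$$
The integrands are nonnegative, so we may sum over eigenvalues and take expectations inside the integrals. Parts (a) and (b) follow from (7) and $m_1=m_1^*$.

**Order $-1$.** Fix $z>0$ and let
$$y_J=\tau\big(F_JF_J'(zI+F_JF_J')^{-1}\big).$$
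By (20), adding an index $i$ to $J$ changes $ny_J$ by $zf_i'R_i^2f_i/(1+q_i)\in[0,1]$. For Bernoulli $J$, the Efron–Stein inequality then gives $\operatorname{Var}y_J\le1/n$. By (7) and the continuity of $y^*$ in $\gamma$, we have $y_J\le y^*(z)+o(1)$ in probability.

The same holds for a uniform $k$-subset. Indeed, both random sets can be realized as initial segments of one random permutation, and their sizes differ by $o(n)$ in probability.

Since $N/n\to\min(p,\gamma)$ in probability,
$$\frac1N\operatorname{Tr}K_J^{-1}\ge\frac1N\operatorname{Tr}(zI+K_J)^{-1}=\frac1z\Big(1-\frac nNy_J\Big)\ge\int\frac{d\rho}{t+z}-o(1).$$
The last integral equals $\big(1-y^*(z)/\min(p,\gamma)\big)/z$. As $z\downarrow0$ it increases to $\int t^{-1}d\rho$, and (4) identifies the limit as $\gamma(1-\min(p,\gamma))/|p-\gamma|$. Choosing $z$ small enough proves (8). $\square$

## VII. Discussion and Future Work

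The inequality $m_d\ge m_d^*$ holds for all unit-norm frames when $d=2,\dots,6$, and fails for every integer $d\ge9$. We have not decided $d=7$ or $d=8$. In Section V, the perturbation gains at most order $n^{-8}$, while the tight frame starts above the MANOVA atom's contribution by order $n^{-d}$. This suggests, but does not prove, that nine is the first order of failure. The construction uses the atom at $1/\gamma$, so the bound may still hold at every integer order when $p+\gamma\le1$.

Corollary 1 shows that no frame family has larger capacity, or smaller typical noise amplification, than the MANOVA law. ETFs attain the optimal capacity and the optimal regularized inverse asymptotically. Whether a given ETF family also attains (8) without regularization depends on its smallest subset eigenvalues. We have not addressed that question, or the related optimality of restricted isometry constants.
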